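\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\DLambda}{\mathrm{D}\Lambda}
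\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-uniqueness for complex anisotropic conductivities]{Characterization of non-uniqueness for complex anisotropic conductivities in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the non-uniqueness in the partial data Calder\'on problem for smooth complex anisotropic inclusions in dimension $d\geq3$, when the anisotropy is close to an arbitrary real one. This covers every smooth admittivity $\sigma+\I\omega\varepsilon$ at low frequency, with no geometric condition on $\sigma$. The kernel of the linearized problem consists of the Lie derivatives along \emph{complex} vector fields. Locally, the data and one complex vector field determine the conductivity equation. Near a real-analytic background, a smooth inclusion is invisible precisely when it comes from a complex change of variables. If the anisotropy is known, an arbitrarily large complex scalar factor is uniquely determined. All of these results follow from one Carleman estimate for functionals on the space of solutions.
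\end{abstract}
\maketitle

\noindent Keywords: anisotropic Calder\'on problem, non-self-adjoint, complex change of variables, Carleman estimate.

\noindent 2020 Mathematics Subject Classification: 35R30, 35J25, 58J32.

\section{Introduction}

Let $A$ be a complex matrix-valued coefficient, and let $\Lambda(A)$ be the local Neumann-to-Dirichlet (ND) map of
\begin{equation*}
\nabla\cdot(A\nabla u)=0\quad\text{in }\Omega\subset\R^d,\qquad d\geq3 .
\end{equation*}
The main example is $A=\sigma+\I\omega\varepsilon$, where $\sigma$ is the conductivity, $\varepsilon$ is the permittivity and $\omega$ is the frequency. We ask which coefficients have the same ND map.

For smooth real symmetric coefficients the answer is now known: they differ by a change of variables \cite{OAI,CFKU}. Garde, Johansson and Zacharopoulos \cite{GJZ} point out that no general answer is available in the non-self-adjoint case. They reconstruct the outer shape of an inclusion instead, under a definiteness condition.

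The real answer is false for complex coefficients. If $A$ is real-analytic, it can be pulled back by a map with values in $\C^d$, and the data do not notice. We prove that this is the only new phenomenon, provided that $A$ is a scalar multiple of a tensor close to some real conductivity (Assumption~\ref{ass}). The real conductivity and the scalar multiple are arbitrary. Identifying coefficients that define the same differential operator, we show the following for smooth perturbations supported inside $\Omega$.
\begin{itemize}
\item The kernel of the derivative of $\Lambda$ at $A$ consists exactly of the Lie derivatives of $A$ along complex vector fields. This characterizes all deformations with constant data (Theorem~\ref{thm:lin}).
\item Locally, $A$ is determined by $\Lambda(A)$ together with one complex vector field (Theorem~\ref{thm:nonlin}).
\item Near a real-analytic background, the coefficients with the data of the background are exactly its pull-backs by complex changes of variables (Theorem~\ref{thm:an}). At low frequency, a priori bounds can replace closeness to the background (Corollary~\ref{cor:low}).
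\item If the complex tensor $B$ is known, then $\Lambda(\gamma B)$ determines the complex function $\gamma$, with no smallness or definiteness condition on the inclusion (Theorem~\ref{thm:conf}).
\end{itemize}
The unknown coefficient is never assumed to be analytic.

The idea is as follows. Equal data pair each solution $u_1$ of one equation with a solution $u_2$ of the other. The map $u_1\mapsto u_2(y)-u_1(y)$ is a functional on the space of solutions, and it has compact support in $y$. We measure it in a norm with the Gaussian weight $\exp(-\lambda\dist(\cdot,y)^2)$, where the distance comes from a negatively curved metric. A Carleman estimate in $y$ (Theorem~\ref{thm:carl}) then shows that the functional is nearly a derivative at $y$ in a complex direction.

We do not settle the problem in full. The size of the admissible imaginary anisotropy is not explicit, and large imaginary anisotropy and the case $d=2$ are not treated. For a non-analytic background we do not decide which of the vector fields in Theorem~\ref{thm:nonlin} are compatible with given data.

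\subsection{Relation to previous results}

The isotropic problem was solved in \cite{SU}, and the study of real-analytic real tensors began in \cite{LU}. Uniqueness up to diffeomorphism for smooth real tensors is due to \cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} added complex lower order terms and found the kernel of the linearization at a real metric. In all these works the principal symbol is a multiple of a real one. The same holds for the stability result for complex admittivities in \cite{FGS}. For complex anisotropic admittivities of a known form, boundary determination is proved in \cite{CG}.

Several ideas are borrowed. Treating the correspondence between solutions as a kernel concentrated near the diagonal, and cancelling its first moments, comes from \cite{OAI}. The convexity of the distance for a negatively curved conformal metric is used in \cite{CFKU}, within a local continuation argument. We use one global metric and one global estimate instead, and it is this estimate that survives a complex perturbation of the principal part. The passage from a quadratic estimate to local uniqueness follows \cite{MS,Lin}, and fixing the gauge by an embedding through solutions follows \cite{LLS,MS}. The commutator identity is modelled on \cite{H65,Be}. The estimate degree by degree resembles those in tensor tomography \cite{PSU,PS}. Complex changes of variables are familiar from perfectly matched layers \cite{CW}. The theorems of \cite{OAI,CFKU} are used only in Corollary~\ref{cor:low}.

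\subsection{Organization of the article}

Section~\ref{sec:forward} introduces the forward problem and its invariances. The main results are stated in Sections~\ref{sec:lin}--\ref{sec:conf}. Section~\ref{sec:tools} contains the tools, among them the Carleman estimate, which is proved in Section~\ref{sec:carl}. The main results are deduced in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\subsection{Remarks on notation}

Functions and vector fields are complex unless they are called real. The dot product is bilinear, and $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ are the $L^2$ inner product and norm. The formal adjoint of an operator $P$ is $P^*$, and its transpose is $P^{\mathsf T}$. The Jacobian matrix of a map $\Psi$ is $\Psi'$. We write $\varphi''$ for the Riemannian Hessian of a real function, and $\varphi''(V)=\varphi''(V,\overline V)$. A Sobolev or $C^k$ norm of a differential operator means that norm of its coefficients in non-divergence form.

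\section{The forward problem}\label{sec:forward}

Let $\Omega\subset\R^d$, $d\geq3$, be a bounded Lipschitz domain, and let $\Gamma\subseteq\partial\Omega$ be relatively open and non-empty. All inclusions will lie in a fixed set $K\subset\Omega$, which is the closure of a smooth domain and has $\Omega\setminus K$ connected. We also fix a smooth domain $O$ with $K\subset O\Subset\Omega$ and $\Omega\setminus\overline O$ connected, and write $\norm{\cdot}_{10}$ for the norm of $C^{10}(\overline O)$.

We give the set
\begin{equation*}
\mathcal H=\{\,A\in C^\infty(\overline\Omega)^{d\times d}\mid A+A^*\text{ is positive definite on }\overline\Omega\,\}
\end{equation*}
the $C^\infty$ topology, and put $P_A=\nabla\cdot A\nabla$. For $A\in\mathcal H$ and a mean-free $f\in L^2(\Gamma)$, let $u_f^A\in H^1(\Omega)$ be the solution, with mean-free trace on $\Gamma$, of
\begin{equation*}
\int_\Omega A\nabla u_f^A\cdot\nabla v\,\di x=\int_\Gamma fv\,\di S\qquad\text{for all }v\in H^1(\Omega).
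\end{equation*}
Then $\Lambda(A)f=u_f^A|_\Gamma$. The derivative of $\Lambda$ in the direction $H$ is $\DLambda(A;H)f=w|_\Gamma$, where $w$ has mean-free trace on $\Gamma$ and $\int A\nabla w\cdot\nabla v=-\int H\nabla u_f^A\cdot\nabla v$ for all $v\in H^1(\Omega)$.

There are two evident invariances. First, write $A_1\sim A_2$ if $P_{A_1}=P_{A_2}$. This means that $A_1-A_2$ is antisymmetric and divergence free, so for symmetric coefficients it means $A_1=A_2$. If $A_1\sim A_2$ and they agree outside $K$, then they have the same potentials $u_f$.

Second, for a real diffeomorphism $\Psi$ equal to the identity outside $K$, put
\begin{equation*}
\Psi^*A=\det\Psi'\,(\Psi')^{-1}(A\circ\Psi)(\Psi')^{-\mathsf T}.
\end{equation*}
The chain rule and Piola's identity give
\begin{equation}\label{eq:pull}
P_{\Psi^*A}(u\circ\Psi)=\det\Psi'\,(P_Au)\circ\Psi ,
\end{equation}
and hence $\Lambda(\Psi^*A)=\Lambda(A)$. The same computation proves \eqref{eq:pull} for a smooth $\C^d$-valued $\Psi$ with $\det\Psi'\neq0$, if $A$ and $u$ are holomorphic near $\Psi(K)$. Differentiating \eqref{eq:pull} along a real flow gives
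\begin{equation}\label{eq:lie}
P_A(X\cdot\nabla u)+P_{\Lie_XA}u=\nabla\cdot(XP_Au),\qquad
\Lie_XA=(X\cdot\nabla)A+(\nabla\cdot X)A-X'A-A(X')^{\mathsf T}.
\end{equation}
By linearity, \eqref{eq:lie} holds for complex $X$ and every smooth $A$.

\section{Non-uniqueness in the linearized problem}\label{sec:lin}

Fix \emph{any} real symmetric $\sigma\in\mathcal H$. The number $\eta_0>0$ below is chosen in Section~\ref{sec:tools}. It depends only on $\sigma$ and the domains.

\begin{assumption}\label{ass}
The coefficient $A\in\mathcal H$ satisfies, for some complex $\psi\in C^\infty(\overline O)$,
\begin{equation*}
\norm{\tfrac12e^{-\psi}(A+A^{\mathsf T})-\sigma}_{10}+\norm{e^{-\psi}\nabla\cdot(A-A^{\mathsf T})}_{10}<\eta_0 .
\end{equation*}
\end{assumption}

\begin{remark}[regarding Assumption~\ref{ass}]
The assumption defines an open subset of $\mathcal H$, and it puts no bound on $\psi$. It holds for $\sigma+\I\omega\varepsilon$, with any smooth $\varepsilon$, when $\abs\omega$ is small. With $\sigma=I$ it holds near every complex isotropic conductivity.
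\end{remark}

\begin{theorem}\label{thm:lin}
Let $A$ satisfy Assumption~\ref{ass}, and let $H$ be a smooth matrix function supported in $K$. Then $\DLambda(A;H)=0$ if and only if $H\sim\Lie_XA$ for some $X\in C^\infty(\Omega;\C^d)$ supported in $K$.

Consequently, let $A_\theta$ be a $C^1$ curve of coefficients that satisfy Assumption~\ref{ass} and agree outside $K$. Then $\Lambda(A_\theta)$ is constant if and only if, for each $\theta$, $\partial_\theta A_\theta\sim\Lie_{X_\theta}A_\theta$ for such a vector field $X_\theta$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:pf1}.
\end{proof}

\section{Non-uniqueness in the nonlinear problem}\label{sec:nonlin}

Let $A_0$ satisfy Assumption~\ref{ass}. Take the currents $f_1,\dots,f_n$ of Lemma~\ref{lem:jets}, and put $\bu^A=(u^A_{f_1},\dots,u^A_{f_n})$. For $A$ near $A_0$ this is an embedding of $\overline O$ in $\C^n$. Let $\Pi(y)\in\C^{d\times n}$ be a smooth left inverse of $(\bu^{A_0})'(y)$.

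\begin{definition}
The \emph{displacement} of $A$ is the complex vector field $X_A=\Pi\,(\bu^A-\bu^{A_0})$ on $K$.
\end{definition}

\begin{theorem}\label{thm:nonlin}
There is a neighbourhood $\mathcal U$ of $A_0$ in $\mathcal H$ such that the following holds for all $A_1,A_2\in\mathcal U$ that agree outside $K$.
\begin{enumerate}[\rm(i)]
\item If $\Lambda(A_1)=\Lambda(A_2)$ and $X_{A_1}=X_{A_2}$, then $A_1\sim A_2$.
\item We have $A_2\sim\Psi^*A_1$ for a real diffeomorphism $\Psi$ equal to the identity outside $K$ if and only if $\Lambda(A_1)=\Lambda(A_2)$ and $\bu^{A_1}(K)=\bu^{A_2}(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:pf1}.
\end{proof}

Thus, apart from real changes of variables, the data can only miss the position of the manifold $\bu^A(K)$ in $\C^n$.

\section{When the background conductivity is analytic}\label{sec:an}

Suppose that $A_0$ is real-analytic in $\Omega$. By the interior analytic estimates \cite{MN}, there is $\delta>0$ such that $A_0$ and all solutions of $P_{A_0}u=0$ in $O$ extend holomorphically to
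\begin{equation*}
K_\delta=\{\,z\in\C^d\mid\dist(z,K)<\delta\,\}.
\end{equation*}
The number $\delta$ and the bounds for the extensions depend only on the ellipticity of $A_0$ and on a bound for $A_0$ in a fixed complex neighbourhood of $\overline O$.

\begin{definition}
A \emph{complex change of variables} is a map $\Psi\in C^\infty(\Omega;\C^d)$, equal to the identity outside $K$, with $\Psi(K)\subset K_\delta$ and $\det\Psi'\neq0$.
\end{definition}

\begin{theorem}\label{thm:an}
Let $A_0$ be real-analytic in $\Omega$ and satisfy Assumption~\ref{ass}. Then $A_0$ has a neighbourhood $\mathcal U$ in $\mathcal H$ such that, for every $A\in\mathcal U$ that agrees with $A_0$ outside $K$,
\begin{equation*}
\Lambda(A)=\Lambda(A_0)\quad\text{if and only if}\quad A\sim\Psi^*A_0\text{ for a complex change of variables }\Psi .
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:low}
Let $\sigma$ and $\varepsilon$ be real symmetric, smooth on $\overline\Omega$ and real-analytic in $\Omega$, with $\sigma\in\mathcal H$. Let $\alpha>0$, and let $\mathcal F$ be a $C^\infty$-bounded set of real symmetric pairs $(\tilde\sigma,\tilde\varepsilon)$ that equal $(\sigma,\varepsilon)$ outside $K$ and have $\tilde\sigma\geq\alpha I$. There is $\omega_0>0$ such that, for $\abs\omega\leq\omega_0$ and $(\tilde\sigma,\tilde\varepsilon)\in\mathcal F$,
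\begin{equation*}
\Lambda(\tilde\sigma+\I\omega\tilde\varepsilon)=\Lambda(\sigma+\I\omega\varepsilon)
\end{equation*}
if and only if $\tilde\sigma+\I\omega\tilde\varepsilon=\Psi^*(\sigma+\I\omega\varepsilon)$ for a complex change of variables $\Psi$.
\end{corollary}
\begin{proof}
Both results are proved in Section~\ref{sec:pf2}.
\end{proof}

\begin{remark}
Complex changes of variables do not reduce to real ones. For small $\delta$ the map $\bu^{A_0}$ is injective on $K_\delta$. If $\Psi^*A_0\sim\Phi^*A_0$ with $\Phi$ real, then $\bu^{A_0}\circ\Psi=\bu^{A_0}\circ\Phi$, so $\Psi=\Phi$. Hence each small real vector field $X\neq0$ supported in $K$ gives, through $\Psi=\mathrm{id}+\I X$, an invisible inclusion that no real change of variables in $K$ explains.
\end{remark}

\section{When the anisotropy is known}\label{sec:conf}

\begin{theorem}\label{thm:conf}
Let $B$ be smooth and complex symmetric, with $\norm{B-\sigma}_{10}<\eta_0$. Let $\gamma_1,\gamma_2$ be smooth complex functions that agree outside $K$, with $\gamma_1B,\gamma_2B\in\mathcal H$. Then
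\begin{equation*}
\Lambda(\gamma_1B)=\Lambda(\gamma_2B)\quad\text{implies}\quad\gamma_1=\gamma_2 .
\end{equation*}
\end{theorem}
\begin{proof}
See Section~\ref{sec:pf1}.
\end{proof}

\section{Tools for the proofs}\label{sec:tools}

Let $A\in\mathcal H$. For linearly independent real $\xi$ and $\nu$, the polynomial $z\mapsto A(\xi+z\nu)\cdot(\xi+z\nu)$ has one root in each open half-plane. Calder\'on's uniqueness theorem \cite[section 28.1]{H85} therefore gives unique continuation for $P_A$, $P_A^{\mathsf T}$ and $P_A^*$ from open sets and from Cauchy data on $\Gamma$.

The Runge property follows: each solution in $O$ is a limit in $C^\infty(O)$ of functions $u_f^A+\text{const}$. Indeed, let $h\in L^2$ have compact support in $O$ and annihilate these functions. The solution of $P_A^{\mathsf T}v=h$ with zero Neumann data is constant on $\Gamma$. After subtracting this constant, $v$ has compact support in $O$ by unique continuation. So $h$ annihilates all solutions in $O$, and the Hahn--Banach theorem and interior regularity give the claim. The same argument applies with $O$ replaced by one or two small balls.

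\begin{lemma}\label{lem:jets}
For $A_0\in\mathcal H$ there are currents $f_1,\dots,f_n$ such that, for all $A$ in a neighbourhood of $A_0$, the map $\bu^A$ is an embedding of $\overline O$ whose Jacobian has complex rank $d$, and
\begin{equation}\label{eq:jets}
\norm{P_H}_{H^{-2}}\leq C\norm{P_H\bu^A}_{H^{-2}}\qquad\text{for all smooth $H$ supported in $K$.}
\end{equation}
\end{lemma}
\begin{proof}
Local solutions realize every $2$-jet at $y$ that satisfies the equation at $y$. By the Runge property and compactness, we can choose finitely many currents so that the jets $(\nabla u_{f_i}^{A_0},\nabla^2u_{f_i}^{A_0})$ span this hyperplane at each $y\in\overline O$. In particular the Jacobian has rank $d$. Finitely many more currents separate points. These properties persist for $A$ near $A_0$.

At each point, an operator of order two without zeroth order term annihilates $\bu^A$ only if it is a multiple of $P_A$. Hence $P_H=hP_A+\mathcal E$, where $h$ is supported in $K$ and the coefficients of $\mathcal E$ are a smooth matrix times $P_H\bu^A$. This matrix depends continuously on $A$. Since $P_H^{\mathsf T}1=0$, we have $P_A^{\mathsf T}h=-\mathcal E^{\mathsf T}1$. Duality with the Dirichlet problem in $O$ gives $\norm h_{H^{-2}}\lesssim\norm{P_A^{\mathsf T}h}_{H^{-4}}\lesssim\norm{\mathcal E}_{H^{-2}}$, and \eqref{eq:jets} follows.
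\end{proof}

Let $\mathcal V$ be the space of $L^2(O)$ solutions of an elliptic equation. A \emph{transfer} on $\mathcal V$ is a family of functionals
\begin{equation*}
\tau(y)u=\int_O\kappa(x,y)u(x)\,\di x,\qquad\kappa\in C_c^\infty(O\times O),
\end{equation*}
such that $\tau(y)=0$ on $\mathcal V$ for $y\notin K$. Differential operators act on a transfer in the variable $y$.

\begin{lemma}\label{lem:transfer}
Let $A_1,A_2\in\mathcal H$, and let $H$ be smooth and supported in $K$. Assume either that $H=A_2-A_1$ and $\Lambda(A_1)=\Lambda(A_2)$, or that $A_1=A_2$ and $\DLambda(A_1;H)=0$. Then there is a transfer on the solutions of $P_{A_1}u=0$ with
\begin{equation*}
P_{A_2}(\tau u)=-P_Hu,\qquad\tau1=0 .
\end{equation*}
In the first case, $\tau u_f^{A_1}=u_f^{A_2}-u_f^{A_1}$.
\end{lemma}
\begin{proof}
Define $\tau u$ by solving $P_{A_2}(\tau u)=-P_Hu$ in $H^1_0(O)$. Let $w$ be $u_f^{A_2}-u_f^{A_1}$ in the first case, and the derivative of $u_f^{A_1}$ in the direction $H$ in the second. It has zero Cauchy data on $\Gamma$ and solves the homogeneous equation outside $K$. So $w$ is supported in $K$, and $w=\tau u_f^{A_1}$. By the Runge property, $\tau u$ is supported in $K$ for every solution $u$.

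To find the kernel, take $\zeta\in C_c^\infty(O)$ equal to one near $K$, and let $G$ be the Dirichlet Green operator of $P_{A_1}$ in $O$. Near $K$ we have $u=G[P_{A_1},\zeta]u$. This represents $u$ near $K$ by a smooth kernel with compact support in $x$. Compose with the solution operator above, and multiply by $\zeta(y)$.
\end{proof}

The last argument also shows that $u\mapsto h(y)u(y)$ is a transfer for smooth $h$ supported in $K$.

\begin{lemma}\label{lem:metric}
There is a complete metric $g$ of negative sectional curvature on $\R^d$ with $g=e^{2h}\sigma^{-1}$ on $\overline O$ for a smooth real function $h$.
\end{lemma}
\begin{proof}
Let $g_0$ be a metric equal to $\sigma^{-1}$ on $\overline O$ and Euclidean outside $\Omega$. Fix $o\notin\overline\Omega$, and put $\rho=\abs{x-o}^2$, $h=e^{\ell\rho}$ and $g=e^{2h}g_0$. This metric is complete. The sectional curvatures on a plane $\pi$ satisfy
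\begin{equation*}
e^{2h}\sec_g=\sec_{g_0}-\operatorname{tr}_\pi h''+\abs{\di h|_\pi}^2-\abs{\di h}^2
\leq\sec_{g_0}-\ell h\bigl(\operatorname{tr}_\pi\rho''+\ell\abs{\di\rho}^2\bigr),
\end{equation*}
where norms and Hessians refer to $g_0$, and we used $h\geq1$. Outside $\Omega$ we have $\sec_{g_0}=0$ and $\operatorname{tr}_\pi\rho''=4$. On $\overline\Omega$ we have $\di\rho\neq0$, so the right side is negative when $\ell$ is large.
\end{proof}

Let $r=r(x,y)$ be the distance of $g$. By the Cartan--Hadamard theorem, $r^2$ is smooth. From here until the end of Section~\ref{sec:carl}, integrals and $\dv$ refer to $g$. Consider two operators with smooth coefficients on $\overline O$,
\begin{equation}\label{eq:Pj}
P_j=\dv(a_j\nabla\,\cdot\,)+b_j\cdot\nabla+q_j,\qquad j=1,2,
\end{equation}
where $a_j$ is complex symmetric. On $\mathcal V=\{u\in L^2(O)\mid P_1u=0\}$ we use the norms
\begin{equation*}
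\norm u_y^2=\int_O\abs{u(x)}^2e^{-2\lambda r(x,y)^2},
\end{equation*}
and we denote the dual norms by $\norm\cdot_{y,*}$.

\begin{theorem}[Carleman estimate]\label{thm:carl}
There are $\eta,C>0$, depending only on $g$, $K$ and $O$, with the following property. For each $Q>0$ there is $\lambda_0$ such that, if $\lambda\geq\lambda_0$ and
\begin{equation}\label{eq:hyp}
\norm{a_j-g^{-1}}_{10}+\norm{b_j}_{10}\leq\eta,\qquad\norm{q_j}_{10}\leq Q,\qquad\norm{a_1-a_2}_{10}\leq\eta\lambda^{-1/2},
\end{equation}
then every transfer $\tau$ on $\mathcal V$ satisfies
\begin{equation*}
\lambda\int_K\norm{\tau(y)}_{y,*}^2\leq C\int_K\norm{P_2\tau(y)}_{y,*}^2 .
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:test}
In the setting of Theorem~\ref{thm:carl}, suppose that $P_2(\tau u)=\cD u$ for all $u\in\mathcal V$. Here $\cD$ is a differential operator of order at most $k\leq2$, with coefficients supported in $K$. If $v_y\in\mathcal V$ depends continuously on $y$ and $\abs{v_y(x)}\lesssim\abs{x-y}^k$, then
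\begin{equation*}
\norm{\tau(y)v_y}_{L^2(K)}\lesssim\lambda^{-1/2}\norm\cD_{L^2}.
\end{equation*}
\end{corollary}
\begin{proof}
Interior estimates on the ball of radius $\lambda^{-1/2}$ about $y$ give $\abs{\nabla^ju(y)}\lesssim\lambda^{j/2+d/4}\norm u_y$ for $j\leq2$. Hence $\norm{P_2\tau(y)}_{y,*}\lesssim\lambda^{k/2+d/4}\abs{\cD(y)}$. On the other hand, $\norm{v_y}_y\lesssim\lambda^{-k/2-d/4}$.
\end{proof}

Conductivity operators have the form \eqref{eq:Pj} after a Liouville transformation. For $A$ and $\psi$ as in Assumption~\ref{ass}, put $\mu=e^{h+\psi/2}(\det g)^{-1/4}$. Then
\begin{equation}\label{eq:liou}
(\det g)^{-1/2}\mu^{-1}P_A(\mu^{-1}u)=\dv(a\nabla u)+b\cdot\nabla u+qu,
\end{equation}
where $a=\frac12e^{-2h-\psi}(A+A^{\mathsf T})$, $b=\frac12e^{-2h-\psi}\nabla\cdot(A-A^{\mathsf T})$ and $q$ is smooth. We now fix $\eta_0$ so small that Assumption~\ref{ass} implies the first inequality in \eqref{eq:hyp}, and that $\norm{B-\sigma}_{10}<\eta_0$ implies $B+B^*>0$ on $\overline O$.

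\section{Proof of Theorem \ref{thm:carl}}\label{sec:carl}

We use the weight
\begin{equation*}
\varphi(x,y)=\lambda r(x,y)^2+N\beta(y),\qquad\beta(y)=\tfrac12r(y,o)^2 ,
\end{equation*}
and note that $\beta''\geq g$. Four parameters are chosen in this order: a small radius $r_0$ with $5r_0<\dist_g(K,\partial O)$, a large $N$, a small $\eta$, and a large $\lambda$. We write $o(1)$ for a quantity that tends to zero as $\lambda\to\infty$ with $r_0,N,\eta,Q$ fixed. In Steps 1--4 all constants are independent of $r_0,N,\eta,Q$, once $\lambda$ is large. In Steps 5 and 6 they may depend on $r_0$ and $N$.

\subsection*{Step 1: Reduction to a commutator form}

On $O\times O$, let $L_x=e^{-\varphi}P_1e^\varphi$ act in $x$, and let $L_y=e^{-\varphi}P_2^{\mathsf T}e^\varphi$ act in $y$. Define $L_x^0$ and $L_y^0$ in the same way from the Laplacian of $g$.

For fixed $y$, the orthogonal projection of a smooth $f$ onto $\ker L_x\subset L^2(O)$ is $f+L_x^*p$, where $p\in H^2_0(O)$ solves $L_xL_x^*p=-L_xf$. This elliptic Dirichlet problem is uniquely solvable, since $L_x^*$ is injective on $H_0^2(O)$ by unique continuation. Its solution is smooth on $\overline O$ and depends smoothly on $y$.

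Projecting the conjugate of the weighted kernel of $\tau$, we obtain $t\in C^\infty(\overline O\times O)$, vanishing for $y\notin K$, with
\begin{equation*}
L_xt=0,\qquad\tau(y)u=\int_Oe^{-\varphi}u\,\overline t,\qquad P_2\tau(y)u=\int_Oe^{-\varphi}u\,\overline{L_y^*t}.
\end{equation*}
Let $R=L_y^*t+L_x^*p$ be the projection of $L_y^*t$. Then $p$ vanishes for $y\notin K$, and $p=\nabla_xp=0$ for $x\in\partial O$. Since $e^{\pm N\beta}$ is bounded on $K$, it suffices to prove that
\begin{equation}\label{eq:goal}
\lambda\norm t^2\lesssim\norm R^2 .
\end{equation}

For pairs of operators $M=(M_x,M_y)$ and $\tilde M=(\tilde M_x,\tilde M_y)$, define
\begin{equation*}
\cC(M,\tilde M)=\inner{[M_x,\tilde M_x^*]p,p}+\inner{[M_x,\tilde M_y^*]t,p}+\inner{[M_y,\tilde M_x^*]p,t}+\inner{[M_y,\tilde M_y^*]t,t}.
\end{equation*}
Expanding $\norm R^2$ and using $L_xt=0$, we get
\begin{equation}\label{eq:basic}
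\norm R^2=F^2+\cC(L,L),\qquad F^2=\norm{L_xp}^2+\norm{L_yt}^2 .
\end{equation}
No boundary terms occur, because each integration by parts in $x$ involves $p$.

\subsection*{Step 2: Elementary bounds}

Put $D^\pm=\nabla\pm\di\varphi$ and $\varrho=(r^2+\lambda^{-1})^{1/2}$. We identify the tangent spaces at $x$ and $y$ by parallel transport along the geodesic, and define
\begin{equation*}
s=p+t,\qquad U=D_x^-p,\qquad Y=D_y^-t,\qquad W=U-Y,\qquad E=\lambda\norm W^2+\lambda\norm{\varrho Y}^2 .
\end{equation*}
Then $\norm Y^2\leq E$ and $\norm U^2\leq\lambda\norm{\varrho U}^2\lesssim E$.

In either variable we have $2d\lambda\leq\Delta\varphi\lesssim\lambda$ and $\abs{\di\varphi}=2\lambda r+O(N)$. For $f$ vanishing on the boundary in that variable, this gives
\begin{equation*}
\norm{D^-f}^2=\norm{\nabla f}^2+\norm{f\di\varphi}^2+\int\Delta\varphi\,\abs f^2\asymp\norm{\nabla f}^2+\lambda^2\norm{\varrho f}^2 .
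\end{equation*}
We apply this to $\varrho^jp$ and $\varrho^jt$ for $j=0,1$. The coefficients of $L_x$ and $L_y$ of order one and zero are $O(\lambda\varrho)$ and $O(\lambda^2\varrho^2)$. So we can also use Caccioppoli's inequality for $L_xt=0$, with the weight $\varrho^j$. The result is
\begin{equation}\label{eq:first}
\begin{aligned}
\norm{\varrho^j\nabla_xp}+\lambda\norm{\varrho^{j+1}p}&\lesssim\norm{\varrho^jU},\\
\norm{\varrho^j\nabla_yt}+\lambda\norm{\varrho^{j+1}t}+\norm{\varrho^j\nabla_xt}_{L^2(r\leq4r_0)}&\lesssim\norm{\varrho^jY}.
\end{aligned}
\end{equation}
The $H^2$ estimates for the principal parts of $L_x$, $L_y$ and $L_x+L_y$ now give
\begin{equation}\label{eq:second}
\norm{\nabla_x^2p}+\norm{\nabla_y^2t}+\norm{\nabla_{x,y}^2t}_{L^2(r\leq3r_0)}\lesssim F+\sqrt{\lambda E}.
\end{equation}
In particular,
\begin{equation}\label{eq:L0}
\norm{L_y^0t}\lesssim F+(\eta+o(1))\sqrt{\lambda E}.
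\end{equation}

\subsection*{Step 3: The commutator form of the Laplacian}

In either variable, $L^0$ is the sum of the symmetric operator $S=\Delta+\abs{\di\varphi}^2$ and the antisymmetric operator $T=2\nabla\varphi\cdot\nabla+\Delta\varphi$. The usual formula for $[S,T]$ and one integration by parts give
\begin{equation}\label{eq:diag}
\begin{aligned}
\inner{[L^0,L^{0*}]f,f}&=8\int\bigl(\varphi''(\nabla f)+\varphi''(\nabla\varphi)\abs f^2\bigr)-2\int\Delta^2\varphi\,\abs f^2\\
&=8\int\bigl(\varphi''(D^-f)-\abs{\varphi''}^2\abs f^2\bigr)-\int\bigl(8\dv\varphi''\cdot\nabla\varphi+2\Delta^2\varphi\bigr)\abs f^2 .
\end{aligned}
\end{equation}
Here $\abs{\varphi''}$ is the Hilbert--Schmidt norm. From $[D_x^+,D_y^-]=-2\varphi_{xy}''$ we obtain
\begin{align*}
\inner{[L_x^0,L_y^{0*}]t,p}={}&8\int\bigl(\varphi''_{xy}(\overline U,Y)-\abs{\varphi''_{xy}}^2t\overline p\bigr)\\
&+\int\bigl(4\overline p\,\nabla_y\Delta_x\varphi\cdot Y+4t\,\nabla_x\Delta_y\varphi\cdot\overline U+2t\overline p\,\Delta_x\Delta_y\varphi\bigr).
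\end{align*}

In normal coordinates, $r^2=\abs{x-y}^2$ up to terms of order four. So the third covariant derivatives of $r^2$ vanish on the diagonal. Therefore $\nabla^3\varphi=O(\lambda\varrho)$ and $\nabla^4\varphi=O(\lambda)$. Also, up to errors $O(\lambda^2\varrho^2)$,
\begin{equation*}
\abs{\varphi_{xx}''}^2=\abs{\varphi_{xy}''}^2=4d\lambda^2,\qquad\abs{\varphi_{yy}''}^2=4d\lambda^2+4\lambda N\Delta\beta .
\end{equation*}
By \eqref{eq:first}, all these errors contribute $O(\norm U^2+\norm Y^2)$. The term $4\lambda N\Delta\beta$ is cancelled by the Hessian of $N\beta$, since
\begin{align*}
N\int\beta''(Y)&=N\int\beta''(D_y^+t)+2N\int\dv_y(\beta''\nabla_y\varphi)\abs t^2\\
&\geq N\norm{D_y^+t}^2+4\lambda N\int\Delta\beta\,\abs t^2-C\norm Y^2 .
\end{align*}
Adding up, we find
\begin{equation}\label{eq:levi}
\tfrac18\cC(L^0,L^0)\geq\lambda\int(r^2)''(U\oplus Y)+N\norm{D_y^+t}^2-4d\lambda^2\norm s^2-C\bigl(\norm U^2+\norm Y^2\bigr).
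\end{equation}

Let $\mathcal J$ be the Jacobi field with end values $Y$ and $U$ along the geodesic from $y$ to $x$, parametrized by $[0,1]$. Let $\perp$ denote the component normal to the geodesic. The curvature has a negative upper bound on compact sets, so the second variation formula gives
\begin{equation}\label{eq:hess}
(r^2)''(U\oplus Y)\geq\int_0^1\bigl(2\abs{\dot{\mathcal J}}^2+cr^2\abs{\mathcal J^\perp}^2\bigr)\geq\tfrac{19}{10}\abs W^2+c'r^2\abs{Y^\perp}^2 .
\end{equation}

The equation supplies the missing component of $Y$. In the variable $y$, \eqref{eq:diag} gives $\norm{St}+\norm{Tt}\lesssim\norm{L_y^0t}+\sqrt\lambda\norm Y$. Moreover,
\begin{equation*}
Tt=4\lambda r\partial_rt+O\bigl(N\abs{\nabla_yt}+\lambda\abs t\bigr),\qquad Y^\perp=\nabla_y^\perp t+O(N\abs t).
\end{equation*}
Hence $\lambda\norm{r\nabla_yt}^2\lesssim\lambda\norm{rY^\perp}^2+\norm Y^2+\lambda^{-1}\norm{L_y^0t}^2$. Computing $\re\inner{St,r^2t}$ and using \eqref{eq:first}, we also get
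\begin{equation*}
\lambda\norm{rt\,\di_y\varphi}^2\leq\lambda\norm{r\nabla_yt}^2+C\norm Y^2+C\norm{St}\norm{\varrho Y}.
\end{equation*}
By Young's inequality and \eqref{eq:L0}, it follows for small $\eta$ that
\begin{equation*}
E\lesssim\lambda\norm W^2+\lambda\norm{rY^\perp}^2+\norm Y^2+\lambda^{-1}F^2 .
\end{equation*}
Together with \eqref{eq:levi} and \eqref{eq:hess}, this gives $c_0>0$ with
\begin{equation}\label{eq:levi2}
\tfrac18\cC(L^0,L^0)\geq\tfrac95\lambda\norm W^2+c_0E+N\norm{D_y^+t}^2-4d\lambda^2\norm s^2-C\norm Y^2-C\lambda^{-1}F^2 .
\end{equation}

\subsection*{Step 4: Absorbing the negative terms}

The term $4d\lambda^2\norm s^2$ is not of lower order, so the constants matter here. This is where $d\geq3$ is used.

Write $x=\exp_yw$. The volume element in $x$ is $J\,\di w$, with $J=1+O(\abs w^2)$. Let $\chi=\chi(r)\in[0,1]$ be smooth, equal to one for $r\leq r_0$ and to zero for $r\geq2r_0$. Put $\tilde s=J^{1/2}\chi s$ and $\tilde t=J^{1/2}\chi t$. These are compactly supported functions on the tangent bundle. Let $\nabla^h$ be the horizontal covariant derivative, and define
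\begin{equation*}
\xi=\partial_w+2\lambda w,\qquad\xi^*=-\partial_w+2\lambda w,\qquad k=\nabla^h+N\di\beta,\qquad k^*=-\nabla^h+N\di\beta .
\end{equation*}
The operators $\xi,\xi^*$ commute with $k,k^*$.

By the Jacobi equation, $\partial_w=\nabla_x+O(r^2)\nabla_x$ and $\nabla^h=\nabla_y+\nabla_x+O(r^2)\nabla_x$. Also $\partial_w\varphi=2\lambda w$ and $\nabla^h\varphi=N\di\beta$. Hence $\tilde W=k^*\tilde t-\xi^*\tilde s$ differs from $J^{1/2}\chi W$ by
\begin{equation*}
O\bigl(r^2\chi(\abs U+\abs{D_x^-t})\bigr)+O\bigl(r(\abs p+\abs t)\bigr)+O(\abs{\chi's}).
\end{equation*}
From \eqref{eq:first} we conclude that
\begin{equation}\label{eq:compare}
\begin{gathered}
\lambda\norm{\tilde W}^2\leq\tfrac65\lambda\norm W^2+(Cr_0^2+o(1))E,\qquad\norm{\xi\tilde t}^2+\lambda\norm{\tilde t}^2\lesssim\norm Y^2,\\
\lambda^2\int_{r\geq r_0}\bigl(\abs s^2+\abs t^2\bigr)=o(1)E .
\end{gathered}
\end{equation}

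On each fibre, the Hermite operator $\mathsf n=\xi^*\cdot\xi/(4\lambda)$ has eigenvalues $m=0,1,2,\dots$. Let $s_m$, $t_m$ and $W_m$ be the corresponding components of $\tilde s$, $\tilde t$ and $\tilde W$, with $s_{-1}=0$. On the $m$th eigenspace,
\begin{equation*}
\norm{\xi f}^2=4\lambda m\norm f^2,\qquad\norm{\xi^*f}^2=4\lambda(m+d)\norm f^2 .
\end{equation*}
We have $W_m=k^*t_m-\xi^*s_{m-1}$. The cross term in $\norm{W_m}^2$ is $-2\re\inner{s_{m-1},k^*\cdot Z}$, where $Z=\xi t_m$.

To estimate it, note that $[k_l,k_j^*]=2N\beta''_{lj}-[\nabla_l^h,\nabla_j^h]$. The last commutator is a bounded combination of curvature terms and of the rotations $w_a\partial_b-w_b\partial_a=(\xi_a^*\xi_b-\xi_b^*\xi_a)/(4\lambda)$. It is therefore $O(m)$ on $Z$. Thus
\begin{equation*}
\norm{k^*\cdot Z}^2\leq\sum_{j,l}\inner{k_lZ_j,k_jZ_l}+2N\int\beta''(Z)+Cm\norm Z^2 .
\end{equation*}
By the Cauchy--Schwarz inequality, the sum is at most $4\lambda m\norm{kt_m}^2$. We also have $\beta''(Z)\leq\Delta\beta\abs Z^2$ and
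\begin{equation}\label{eq:kstar}
\norm{k^*t_m}^2=\norm{kt_m}^2+2N\int\Delta\beta\,\abs{t_m}^2\geq N\norm{t_m}^2 .
\end{equation}
It follows that $\norm{k^*\cdot Z}^2\leq4\lambda m\,\mathsf b^2$, where $\mathsf b^2=\norm{k^*t_m}^2+Cm\norm{t_m}^2$. With $\mathsf a^2=4\lambda\norm{s_{m-1}}^2$, we get
\begin{equation*}
\norm{W_m}^2+Cm\norm{t_m}^2\geq(m+d-1)\mathsf a^2-2\sqrt m\,\mathsf{ab}+\mathsf b^2\geq\max\Bigl\{(d-1)\mathsf a^2,\frac{\mathsf b^2}{m+1}\Bigr\}.
\end{equation*}
By \eqref{eq:compare}, $\lambda\sum(m+1)\norm{t_m}^2\lesssim\norm Y^2\leq E$. Summing over $m$ and using \eqref{eq:kstar}, we therefore obtain
\begin{equation}\label{eq:margin}
4(d-1)\lambda^2\norm{\tilde s}^2\leq\lambda\norm{\tilde W}^2+C\norm Y^2,\qquad N\lambda\sum_m\frac{\norm{t_m}^2}{m+1}\lesssim E .
\end{equation}

Since $d/(d-1)\leq3/2$, the first inequality and \eqref{eq:compare} give
\begin{equation*}
4d\lambda^2\norm s^2\leq\tfrac95\lambda\norm W^2+(Cr_0^2+o(1))E+C\norm Y^2 .
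\end{equation*}
The second inequality in \eqref{eq:margin} and the Cauchy--Schwarz inequality give $\lambda\norm t^2\lesssim(N^{-1/2}+o(1))E$. Consequently,
\begin{equation*}
\norm Y^2=\norm{D_y^+t}^2+2\int\Delta_y\varphi\,\abs t^2\leq\norm{D_y^+t}^2+C(N^{-1/2}+o(1))E .
\end{equation*}
Insert these bounds in \eqref{eq:levi2}. We now fix $r_0$ small and then $N$ large, and obtain
\begin{equation}\label{eq:real}
\cC(L^0,L^0)\geq c_0E-C\lambda^{-1}F^2 .
\end{equation}

\subsection*{Step 5: Derivatives along the diagonal}

So far only a combination of $\xi^*\tilde s$ and $\nabla^h\tilde t$ is controlled. The complex perturbation requires each of them separately:
\begin{equation}\label{eq:sep}
\lambda\norm{\xi^*\tilde s}^2+\lambda\norm{\nabla^h\tilde t}^2\lesssim E+F^2 .
\end{equation}

We start with an inequality on one fibre. Split $\xi=(\xi_1,\xi_\perp)$ in any real orthonormal basis, and split $\mathsf n=\mathsf n_1+\mathsf n_\perp$ accordingly. On the $m$th eigenspace we have
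\begin{gather*}
(m+1)^2\lesssim\mathsf n_1(\mathsf n_1-1)+(m+1)(\mathsf n_\perp+1),\\
\norm{\xi_1^2f}^2=16\lambda^2\inner{\mathsf n_1(\mathsf n_1-1)f,f},\qquad\norm{\xi_\perp\cdot\xi_\perp f}^2\lesssim\lambda^2m\inner{\mathsf n_\perp f,f}.
\end{gather*}
Since $\norm{\xi_\perp^*f}^2=4\lambda\inner{(\mathsf n_\perp+d-1)f,f}$, every Schwartz function $f$ satisfies
\begin{equation}\label{eq:fock}
\norm{\xi^*f}^2\lesssim\norm{\xi_\perp^*f}^2+\lambda^{-1}\norm{(\mathsf n+1)^{-1/2}\xi\cdot\xi f}^2 .
\end{equation}

Writing $L_x$ in the normal coordinates $w$, we find
\begin{equation*}
\xi\cdot\xi\tilde s=J^{1/2}L_x(\chi s)+\xi\cdot\bigl(O(\eta+r^2)\xi\tilde s\bigr)+O(\eta)\xi\tilde s+O(1+Q)\tilde s .
\end{equation*}
The operators $(\mathsf n+1)^{-1/2}\xi_j$ have norm at most $2\sqrt\lambda$, and $L_x(\chi s)=\chi L_xp+[L_x,\chi]s$. With \eqref{eq:first}, this gives
\begin{equation}\label{eq:xixi}
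\norm{(\mathsf n+1)^{-1/2}\xi\cdot\xi\tilde s}^2\lesssim E+F^2+\eta^2\lambda\norm{\xi^*\tilde s}^2 .
\end{equation}

Identify the fibres with $\R^d$ through an orthonormal frame $e(y)=(e_1,\dots,e_d)$. Let $e_j$ differentiate in $y$ at fixed $w\in\R^d$. Then $\nabla^h=e+O(r)\partial_w$, so $V=\xi^*\tilde s+e\tilde t$ satisfies $\lambda\norm V^2\lesssim E$ by \eqref{eq:first} and \eqref{eq:compare}.

Let $\zeta(y)$ belong to a finite partition of unity on $K$, with support of diameter at most $\delta_0$ containing a point $y_0$. Freeze the frame there, and put $V_\zeta=\xi^*(\zeta\tilde s)+e(y_0)(\zeta\tilde t)$. Then
\begin{equation*}
\norm{V_\zeta}\leq\norm V+C_\zeta\norm{\tilde t}+C\delta_0\norm{\partial_y(\zeta\tilde t)}.
\end{equation*}
After the Fourier transform in $y$, the operator $e(y_0)$ is multiplication by $\I$ times a \emph{real} vector. The components of $\widehat{V_\zeta}$ orthogonal to that vector are $\xi_\perp^*\widehat{\zeta\tilde s}$. We apply \eqref{eq:fock} at each frequency, and then use the definition of $V_\zeta$. This yields
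\begin{equation*}
\norm{\xi^*(\zeta\tilde s)}^2+\norm{\partial_y(\zeta\tilde t)}^2\lesssim\norm{V_\zeta}^2+\lambda^{-1}\norm{(\mathsf n+1)^{-1/2}\xi\cdot\xi\tilde s}^2 ,
\end{equation*}
with a constant independent of $\zeta$. Fix $\delta_0$ so small that the error from freezing is absorbed, and sum over $\zeta$. For small $\eta$, \eqref{eq:xixi} then gives \eqref{eq:sep}.

\subsection*{Step 6: The complex perturbation}

Call a pair $M$ \emph{regular} if $M_x$ and $M_y$ have the form $e^{-\varphi}(\dv m_j\nabla+n_j\cdot\nabla)e^\varphi$, with $j=1$ and $j=2$ respectively, where
\begin{equation*}
\norm{m_j}_{10}+\norm{n_j}_{10}\lesssim1,\qquad\norm{m_1-m_2}_{10}\lesssim\lambda^{-1/2}.
\end{equation*}
We claim that
\begin{equation}\label{eq:crude}
\abs{\cC(M,\tilde M)}\lesssim G:=E+F^2\qquad\text{for regular $M$ and $\tilde M$.}
\end{equation}

\emph{Away from the diagonal.} The first and last commutators in $\cC$ have order three in $(\nabla,\lambda)$. The mixed commutators are $\lambda$ times operators of order one in each of $(\nabla_x,\lambda)$ and $(\nabla_y,\lambda)$. After one integration by parts, $\cC(M,\tilde M)$ is thus the integral of a local expression bounded by a constant times
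\begin{equation*}
\bigl(\abs{\nabla_x^2p}+\abs{\nabla_y^2t}+\lambda\Theta\bigr)\Theta,\qquad\Theta=\abs{\nabla_xp}+\abs{\nabla_yt}+\lambda\abs p+\lambda\abs t .
\end{equation*}
By \eqref{eq:first}, $\norm\Theta_{L^2(r\geq r_0)}\lesssim\sqrt{E/\lambda}$. In view of \eqref{eq:second}, replacing $(p,t)$ by $(\chi p,\chi t)$ changes $\cC(M,\tilde M)$ by $O(G)$.

\emph{Near the diagonal.} We use the Euclidean coordinates $(v,y)$, where $v=x-y$. Let $\hat s$ and $\hat t$ be $\chi s$ and $\chi t$ multiplied by the square root of the volume density. This changes the measure to $\di v\,\di y$ and adds bounded potentials to the operators. Put $M_0=M_y-M_x$, and define $\tilde M_0$ likewise. Since $p=s-t$, the form to be estimated is
\begin{equation}\label{eq:four}
\inner{[M_x,\tilde M_x^*]\hat s,\hat s}+\inner{[M_x,\tilde M_0^*]\hat t,\hat s}+\inner{\hat s,[\tilde M_x,M_0^*]\hat t}+\inner{[M_0,\tilde M_0^*]\hat t,\hat t}.
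\end{equation}

Let $S^j$ be the class of functions with $\abs{\partial_v^\alpha\partial_y^\gamma f}\lesssim\varrho^{\max(j-\abs\alpha,0)}$. Fewer than ten derivatives are needed below. Note that $S^iS^j\subset S^{i+j}$ and $\lambda^{-j/2}S^0\subset S^j$. Define three classes of first order operators,
\begin{equation*}
\cX=S^0\partial_v+\lambda S^1,\qquad\cT=\cX+S^0\partial_y,\qquad\cZ=S^0\partial_y+S^1\partial_v+\lambda S^2 .
\end{equation*}
A product of classes means finite sums of products. Each class is stable under adjoints. We have $1\in\cZ\subset\cT$ and $\sqrt\lambda S^0\subset\cX$, and directly from the definitions,
\begin{equation*}
[\cX,\cX]\subset\cX+\lambda S^0,\qquad[\cT,\cT]\subset\cT+\lambda S^0,\qquad[\cZ,\cT]\subset\cT,\qquad[\cZ,\cZ]\subset\cZ .
\end{equation*}
In particular $\cT\cZ=\cZ\cT$ and $[\cT,\cZ\cT]\subset\cT\cT+\lambda\cZ$. The Leibniz rule and the inclusion $\lambda\cT\subset\cX\cT\cT$ now give
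\begin{equation}\label{eq:classes}
\begin{gathered}
[\cX\cX,\cX\cX]\subset\cX(\cX\cX+\lambda\cX),\qquad[\cX\cX,\cZ\cT]\subset\cX(\cT\cT+\lambda\cZ),\\
[\cZ\cT,\cZ\cT]\subset\cZ(\cT\cT+\lambda\cZ).
\end{gathered}
\end{equation}

As $r^2\in S^2$, we have $D_x^+\in\cX$ and $D_x^++D_y^+\in\cZ$. Regularity of $M$ gives $m_2(y)-m_1(y+v)\in S^1$. Substituting $D_y^+=(D_x^++D_y^+)-D_x^+$ in $M_y$, we see that
\begin{equation*}
M_x\in\cX\cX,\qquad M_0\in\cZ\cT .
\end{equation*}
The same holds for $\tilde M$ and for the adjoints.

Finally, $\partial_y$ at fixed $v$ is a bounded combination of $\nabla^h$ and $r\nabla_x$. So \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:sep} show that, for any operators in the indicated classes,
\begin{equation*}
\norm{\cX\hat s}+\norm{\cZ\hat t}\lesssim\sqrt{G/\lambda},\qquad\norm{(\cX\cX+\lambda\cX)\hat s}+\norm{(\cT\cT+\lambda\cZ)\hat t}\lesssim\sqrt{\lambda G}.
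\end{equation*}
In each term of \eqref{eq:four}, apply \eqref{eq:classes} and move the leftmost factor to the other side of the inner product. Each term is then $O(G)$, which proves \eqref{eq:crude}.

\emph{Conclusion.} By \eqref{eq:hyp}, the pair $L$ is $L^0+\eta M$ plus potentials, where $L^0$ and $M$ are regular. Each potential commutes with the operators in the other variable. The potentials therefore contribute at most $C(1+Q)(\norm U\norm p+\norm Y\norm t)=o(1)E$ to $\cC(L,L)$. From \eqref{eq:basic}, \eqref{eq:real} and \eqref{eq:crude} we get
\begin{equation*}
\norm R^2\geq F^2+c_0E-(C\eta+o(1))(E+F^2).
\end{equation*}
Fix $\eta$ small, and take $\lambda$ large. Then $\norm R^2\gtrsim E\geq\norm Y^2\gtrsim\lambda\norm t^2$, which is \eqref{eq:goal}. \qed

\section{Proofs of Theorems \ref{thm:lin}, \ref{thm:nonlin} and \ref{thm:conf}}\label{sec:pf1}

\subsection*{A common estimate}

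Let $A_1,A_2$ be near $A_0$, and let $H$ and $\tau$ be as in Lemma~\ref{lem:transfer}. Write $\bu=\bu^{A_1}$ and $\bw=\tau\bu$. The matrix $\Pi_1=(\Pi\bu')^{-1}\Pi$ is a left inverse of $\bu'$. Hence the components of
\begin{equation*}
v_y(x)=\bigl(I-\bu'(y)\Pi_1(y)\bigr)\bigl(\bu(x)-\bu(y)\bigr)
\end{equation*}
are solutions that vanish to second order at $y$. Since $\tau1=0$, we have $\tau(y)v_y=(I-\bu'\Pi_1)\bw(y)$.

Transform both equations by \eqref{eq:liou}, with the function $\psi$ that belongs to $A_0$. The transfer becomes $\mu u\mapsto\mu\,\tau u$. Corollary~\ref{cor:test} with $k=2$ gives
\begin{equation}\label{eq:key}
\norm{\bw-\bu'\Pi_1\bw}_{L^2}\lesssim\lambda^{-1/2}\norm{P_H}_{L^2}
\qquad\text{if }\lambda\geq\lambda_0\text{ and }\norm{P_{A_1}-P_{A_2}}_{10}\leq c\lambda^{-1/2}.
\end{equation}
The constants are uniform for $A_1,A_2$ in a neighbourhood of $A_0$.

\subsection*{Proof of Theorem \ref{thm:lin}}

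Suppose that $H\sim\Lie_XA$. By \eqref{eq:lie}, the derivative of $u_f^A$ in the direction $H$ is $X\cdot\nabla u_f^A$, which vanishes on $\Gamma$.

Conversely, suppose that $\DLambda(A;H)=0$, and take $A_0=A_1=A_2=A$. We may let $\lambda\to\infty$ in \eqref{eq:key}. This gives $\bw=\bu'X$, where $X=\Pi_1\bw$ is smooth and supported in $K$. By Lemma~\ref{lem:transfer} and \eqref{eq:lie},
\begin{equation*}
P_H\bu=-P_A\bw=P_{\Lie_XA}\bu .
\end{equation*}
Now \eqref{eq:jets}, applied to $H-\Lie_XA$, shows that $H\sim\Lie_XA$. The statement about curves follows from the chain rule. \qed

\subsection*{Proof of Theorem \ref{thm:nonlin}}

(i) Let $H=A_2-A_1$, and suppose that $P_H\neq0$. We have $\bw=\bu^{A_2}-\bu^{A_1}$. Equality of the displacements means that $\Pi\bw=0$, so $\Pi_1\bw=0$. Choose $\lambda$ with $c\lambda^{-1/2}=\norm{P_H}_{10}$. Then $\lambda\geq\lambda_0$ if $\mathcal U$ is small.

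Fix an integer $l>10+d/2$. We use \eqref{eq:jets}, the equation $P_H\bu=-P_{A_2}\bw$, then \eqref{eq:key}, Sobolev embedding and interpolation:
\begin{equation*}
\norm{P_H}_{H^{-2}}\lesssim\norm\bw_{L^2}\lesssim\norm{P_H}_{10}\norm{P_H}_{L^2}\lesssim\norm{P_H}_{H^l}^2\leq\norm{P_H}_{H^{-2}}\norm{P_H}_{H^{2l+2}}.
\end{equation*}
The last factor is as small as we like when $\mathcal U$ is small. This is a contradiction, so $A_1\sim A_2$.

(ii) The conditions are necessary by \eqref{eq:pull}. Suppose that they hold. The embeddings $\bu^{A_1}$ and $\bu^{A_2}$ of $\overline O$ agree outside $K$, so they have the same image. Thus $\Psi=(\bu^{A_1})^{-1}\circ\bu^{A_2}$ is a real diffeomorphism equal to the identity outside $K$. It tends to the identity in $C^\infty$ as $A_1,A_2\to A_0$. The coefficient $\Psi^*A_1$ has the same ND map as $A_2$, and $\bu^{\Psi^*A_1}=\bu^{A_1}\circ\Psi=\bu^{A_2}$. After shrinking $\mathcal U$, part (i) applies to $\Psi^*A_1$ and $A_2$. \qed

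\subsection*{Proof of Theorem \ref{thm:conf}}

On $\overline O$, both $B$ and $\gamma_jB$ have positive definite real part. So $\gamma_j$ avoids $(-\infty,0]$ there, and we can take $\psi_j=\log\gamma_j$ with the principal branch. Apply \eqref{eq:liou} with the corresponding factors $\mu_j$. The resulting operators $P_1$ and $P_2$ have $a_1=a_2$ and $b_1=b_2=0$. Hence \eqref{eq:hyp} holds for some $Q$ and every $\lambda$.

Let $\tau$ be the transfer of Lemma~\ref{lem:transfer}, and put
\begin{equation*}
\tilde\tau(\mu_1u)=\mu_2(u+\tau u)-\mu_1u .
\end{equation*}
This is a transfer, because $\mu_1=\mu_2$ outside $K$. Since $u+\tau u$ solves the second conductivity equation, we have $P_2(\tilde\tau v)=(q_1-q_2)v$ for $v\in\mathcal V$. Apply Corollary~\ref{cor:test} with $k=0$ and $v_y=\mu_1$. As $\tilde\tau\mu_1=\mu_2-\mu_1$, we obtain
\begin{equation*}
\norm{\mu_2-\mu_1}_{L^2}\lesssim\lambda^{-1/2}\norm{q_1-q_2}_{L^2}.
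\end{equation*}
Letting $\lambda\to\infty$ gives $\mu_1=\mu_2$, and hence $\gamma_1=\gamma_2$. \qed

\section{Proofs of Theorem \ref{thm:an} and Corollary \ref{cor:low}}\label{sec:pf2}

\subsection*{Proof of Theorem \ref{thm:an}}

Suppose that $A\sim\Psi^*A_0$. By \eqref{eq:pull}, the function $u_f^{A_0}\circ\Psi$ solves $P_Au=0$. It equals $u_f^{A_0}$ outside $K$. Therefore it is $u_f^A$, and $\Lambda(A)=\Lambda(A_0)$. This direction needs no closeness.

Conversely, suppose that $\Lambda(A)=\Lambda(A_0)$. For $y$ near $K$, consider the equation
\begin{equation}\label{eq:ift}
\Pi(y)\bigl(\bu^{A_0}(z)-\bu^A(y)\bigr)=0,\qquad z\in K_\delta .
\end{equation}
It is holomorphic in $z$. For $A=A_0$ it has the solution $z=y$, at which its derivative in $z$ is the identity. By the implicit function theorem, for $A$ near $A_0$ there is a unique solution $z=\Psi(y)$ near $y$. It is smooth, and $\Psi\to\mathrm{id}$ in $C^\infty$ as $A\to A_0$.

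Outside $K$ we have $\bu^A=\bu^{A_0}$, so $\Psi(y)=y$ there. Thus $\Psi$ is a complex change of variables, and $\Psi^*A_0$ is near $A_0$. By the first part of the proof, $\Psi^*A_0$ has the same ND map as $A$. By \eqref{eq:ift}, it also has the same displacement. Theorem~\ref{thm:nonlin}(i) gives $A\sim\Psi^*A_0$. \qed

\medskip

This proof is stable under a change of background. Keep $A_0$, $\Pi$ and the currents fixed. Let $A_1$ be close to $A_0$ in $\mathcal H$, and holomorphic and uniformly close to $A_0$ on a fixed complex neighbourhood of $\overline O$. Then $\bu^{A_1}$ is close to $\bu^{A_0}$ on compact subsets of $K_\delta$, and it can replace $\bu^{A_0}$ in \eqref{eq:ift}. So the theorem holds with the background $A_1$, for $A$ in a fixed neighbourhood of $A_0$.

\subsection*{Proof of Corollary \ref{cor:low}}

We use the following theorem, from \cite{OAI} and \cite[corollary 1.2(i)]{CFKU}. Two smooth Riemannian metrics on a compact connected manifold with boundary, of dimension at least three, whose harmonic functions have the same Cauchy data, are isometric by a diffeomorphism that fixes the boundary.

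Sufficiency was shown above, with one $\delta$ for all $\abs\omega\leq1$. If necessity fails, there are $\omega_j\to0$ and coefficients $A_j=\tilde\sigma_j+\I\omega_j\tilde\varepsilon_j$ that have the data of $\sigma+\I\omega_j\varepsilon$ but are not complex pull-backs of it. After passing to a subsequence, $A_j$ converges in $\mathcal H$ to a real symmetric $\tilde\sigma$. Then $\tilde\sigma=\sigma$ outside $K$ and $\Lambda(\tilde\sigma)=\Lambda(\sigma)$.

By Lemma~\ref{lem:transfer}, $\sigma$ and $\tilde\sigma$ have the same Cauchy data on $\partial O$. Apply the quoted theorem to the metric $(\det\sigma)^{1/(d-2)}\sigma^{-1}$ and its analogue for $\tilde\sigma$. We get a real diffeomorphism $\Phi$ of $\overline O$, fixing $\partial O$, with $\Phi^*\tilde\sigma=\sigma$. Then $u_f^{\tilde\sigma}\circ\Phi=u_f^\sigma$ in $O$, and the right side equals $u_f^{\tilde\sigma}$ outside $K$. These potentials separate points, so $\Phi$ is the identity outside $K$.

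Now $\Phi^*A_j\to\sigma$. For large $j$, the stable form of Theorem~\ref{thm:an} with $A_0=\sigma$ gives $\Phi^*A_j\sim\Psi_j^*(\sigma+\I\omega_j\varepsilon)$. Both sides are symmetric, so they are equal. Hence $A_j$ is the pull-back of $\sigma+\I\omega_j\varepsilon$ by $\Psi_j\circ\Phi^{-1}$, a contradiction. \qed

\end{document}
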